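\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heat trace asymptotics on convex domains]{Heat trace asymptotics for the $\dbar$-Neumann Laplacian on non-smooth convex domains}
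\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded convex domain in $\C^n$ whose circumscribed tangent balls have radii in $L^{2n}$ of the sphere of normals. No smoothness of the boundary is assumed. We prove a Weyl law for the $\dbar$-Neumann Laplacian on $(0,q)$-forms, $q\geq1$, when $q\geq n-2$, and hence in all positive degrees when $n\leq3$. If the boundary is piecewise $C^{1,1}$, we prove it for all $n$ and $q\ge1$. The boundary term is an integral against the complex Monge--Amp\`ere measure of the support function. As an application, we extend M\'etivier's formula to $C^{1,1}$ convex boundaries, and we show that for $n\geq3$ edges contribute to the leading coefficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$, $n\geq2$, and let $\Box^q$ be the $\dbar$-Neumann Laplacian on $(0,q)$-forms, $1\le q\le n$. Let $N_q(\lambda)$ be the number of its eigenvalues not exceeding $\lambda$. For smooth strictly pseudoconvex domains, M\'etivier \cite{Me81} proved that $\lambda^{-n}N_q(\lambda)$ converges. The boundary condition is not elliptic for $q<n$, and the limit is the sum of the usual volume term and a boundary integral of a function of the Levi form. The corresponding heat trace expansion is due to Beals and Stanton \cite{BS87}. Fu \cite{Fu08} related the growth of $N_1$ to the type of a smooth domain in $\C^2$, and Hsiao, Marinescu and Zhu \cite{HMZ26} obtained semi-classical heat kernel asymptotics on complex manifolds with smooth boundary.

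The leading term for the Dirichlet Laplacian is insensitive to the regularity of the boundary. In contrast, M\'etivier's coefficient involves two derivatives of the boundary, and it has no evident meaning for an intersection of balls. On non-smooth domains, subelliptic estimates were proved by Michel and Shaw \cite{MS98} and Straube \cite{St97}, and compactness on convex domains was characterized by Fu and Straube \cite{FS98} (see also \cite{Zi21}). To our knowledge, the problem of extending M\'etivier's asymptotic formula to rough boundaries has remained open. In this paper we solve it for a large class of convex domains.

We need some notation to state the results; see Section~\ref{s:prelim} for our conventions. Identify $\C^n$ with $\R^{2n}$, with real inner product $\ip{\cdot}{\cdot}$ and complex structure $J$. Let $\Omega$ be bounded and convex, with support function
\[
h(\xi)=\sup_{z\in\Omega}\ip{\xi}{z},\qquad \xi\in\R^{2n}.
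\]
By Alexandrov's theorem, $h$ has a second order Taylor expansion at almost every $\xi$. We write $D^2h(\xi)$ for its Hessian and put $m(\xi)=\dim_\R\Ker D^2h(\xi)\geq1$. For a unit vector $\nu$, let $R(\nu)\in(0,\infty]$ be the least $R$ for which there is an $a\in\ol\Omega$ with
\begin{equation}\label{e:R}
|z-a|^2\le 2R\ip{\nu}{a-z}\quad\text{for all }z\in\Omega.
\end{equation}
Thus $R(\nu)$ is the radius of the smallest ball which contains $\Omega$ and touches $\partial\Omega$ with outer normal $\nu$. We consider two conditions.
\begin{itemize}
\item[(A)] $R\in L^{2n}(S^{2n-1})$.
\item[(B$_q$)] For almost every $\xi$ with $3\le m(\xi)\le n-q$, the function $h$ is affine on a neighborhood of $\xi$ in $\xi+\Ker D^2h(\xi)$.
\end{itemize}
Condition (A) holds for every uniformly convex domain, that is, for the interior of an arbitrary intersection of balls of a fixed radius. It also allows weakly convex points. Condition (B$_q$) is vacuous when $q\geq n-2$.

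For a real symmetric $2n\times2n$ matrix $S\geq0$, put $S^J=JSJ^{-1}$ and
\[
\Delta(S)=(4\pi)^{-n}\det(S+S^J)^{1/2}.
\]
We call $S$ \emph{generic} if $\Delta(S)>0$, or equivalently $\Ker S\cap J\Ker S=0$. In this case $P(S)=4S(S+S^J)^{-1}S^J$ is a non-negative Hermitian endomorphism of $\C^n$. Let $r_1\geq\dots\geq r_n\geq0$ be its eigenvalues, and put
\begin{equation}\label{e:W}
W_q(S)=\Delta(S)\,\frac{\sum_{|I|=q}\prod_{j\in I}e^{-1/r_j}}{\prod_{j=1}^n(1-e^{-1/r_j})},\qquad e^{-1/0}:=0,
\end{equation}
where $I$ runs over the subsets of $\{1,\dots,n\}$ with $q$ elements. If $S$ is not generic, put $W_q(S)=0$. Note that $\Delta(D^2h)=\pi^{-n}\det(h_{j\ol l})$ is the complex Monge--Amp\`ere density of $h$.

\begin{thm}\label{t:main}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded convex domain and let $1\le q\le n$. Suppose that {\rm(A)} and {\rm(B$_q$)} hold. Then $\Box^q$ has discrete spectrum, and
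\begin{equation}\label{e:main}
\begin{split}
\lim_{t\to0}t^n\Tr e^{-t\Box^q}&=n!\lim_{\lambda\to\infty}\frac{N_q(\lambda)}{\lambda^n}\\
&=\binom nq\frac{\vol(\Omega)}{\pi^n}+\int_{\R^{2n}}W_q(D^2h(\xi))\,d\xi<\infty.
\end{split}
\end{equation}
\end{thm}

In particular, \eqref{e:main} holds for all $q\ge1$ on every uniformly convex domain in $\C^2$ or $\C^3$. Such a domain may have a dense set of edges and vertices, and its curvature may have a singular continuous part.

As a first application, we determine two situations in which the classical formula remains valid. At almost every point of $\partial\Omega$, the boundary is twice differentiable in the sense of Alexandrov. Let $\ell_1,\dots,\ell_{n-1}$ be the eigenvalues of the Levi form at such a point, for a defining function with unit real gradient.

\begin{thm}\label{t:levi}
Let $\Omega$ be a bounded convex domain satisfying {\rm(A)}. Suppose that $q=n-1$, or that $1\le q\le n-1$ and $\partial\Omega$ is of class $C^{1,1}$. Then \eqref{e:main} holds, and the integral in it equals
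\begin{equation}\label{e:levi}
\frac1{4\pi^n}\int_{\partial\Omega}\int_0^\infty\sum_{|I|=q}e^{-\tau\sum_{j\in I}\ell_j}\prod_{j=1}^{n-1}\frac{\tau\ell_j}{1-e^{-\tau\ell_j}}\,d\tau\,dS,
\end{equation}
where now $I\subset\{1,\dots,n-1\}$. For $n=2$ this reads
\[
\lim_{\lambda\to\infty}\frac{N_1(\lambda)}{\lambda^2}=\frac{\vol(\Omega)}{\pi^2}+\frac1{48}\int_{\partial\Omega}\frac{dS}{\ell_1}.
\]
\end{thm}

In lower degrees, the expression \eqref{e:levi} can be too small. We say that $\partial\Omega$ is \emph{piecewise $C^{1,1}$} if $\Omega=\{\rho_1<0,\dots,\rho_l<0\}$, where the $\rho_i$ are convex and of class $C^{1,1}$, and at each boundary point the gradients of the vanishing $\rho_i$ are linearly independent over $\R$.

\begin{thm}\label{t:edge}
Let $\Omega$ be a bounded convex domain with piecewise $C^{1,1}$ boundary which satisfies {\rm(A)}. Then \eqref{e:main} holds for all $1\le q\le n$. Suppose in addition that exactly $m$ of the $\rho_i$ vanish at some boundary point, where $2\le m\le n-q$, and that their gradients there are independent over $\C$. Then the integral in \eqref{e:main} is strictly larger than \eqref{e:levi}.
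\end{thm}

For example, the edge of a lens bounded by two spheres in $\C^3$ accounts for a positive proportion of the eigenvalues of $\Box^1$. We do not know whether (B$_q$) can be dropped when $q\le n-3$, and we do not treat non-convex domains.

The proof rescales $\Omega$ near its boundary and computes the heat kernel of the limit by a partial Fourier transform and Mehler's formula. For smooth hypersurfaces this scheme appears in \cite{Be05,HM12} and, for heat kernels, in \cite{HZ21,HMZ26}. Affine rescaling of convex domains goes back to Frankel \cite{Fr89}. We parametrize $\Omega$ by its logarithmic Laplace transform, a standard tool of convex geometry \cite{Kl06,BE15}; the Monge--Amp\`ere measure of $h$ also occurs in Paley--Wiener theory \cite{Li02}. The main new difficulty is that a rough domain has many scaling limits, and the points which matter can lie near a subset of $\partial\Omega$ of zero area. We show that the limit at a typical \emph{normal vector} is a tube whose base moves by a quadratic map.

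Section~\ref{s:prelim} contains notation and basic facts. In Section~\ref{s:estimate} we estimate the heat kernel and isolate the region which produces the boundary term. The scaling limits are determined in Section~\ref{s:scaling}. In Section~\ref{s:asymptotics} we compute their heat kernels and prove Theorem~\ref{t:main}. Theorems~\ref{t:levi} and~\ref{t:edge} are proved in Section~\ref{s:appl}.

\section{Preliminary}\label{s:prelim}

\subsection{Standard notations}
The letters $C,c$ stand for positive constants which may depend on $\Omega$ and may change from line to line. We write $|X|$ for the Lebesgue measure of a set $X$ and $1_X$ for its characteristic function. The Levi form of a real function $\phi$ is
\[
z\mapsto\sum\phi_{j\ol l}z_j\ol z_l=\tfrac14\big(D^2\phi(z,z)+D^2\phi(Jz,Jz)\big).
\]
The function $R$ is lower semicontinuous. Put $\varrho(\xi)=R(\xi/|\xi|)/|\xi|$ and $\varrho(0)=\infty$. In polar coordinates, for $F\geq0$,
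\begin{equation}\label{e:polar}
\int_{\R^{2n}}F(\varrho(\xi))\,d\xi=\int_{S^{2n-1}}R^{2n}\,d\nu\int_0^\infty F(s)s^{-2n-1}\,ds.
\end{equation}
Conditions (A) and (B$_q$) are assumed until the end of Section~\ref{s:asymptotics}.

\subsection{The function $W_q$}
If $S>0$, then $P(S)^{-1}=\frac14(S^{-1}+(S^J)^{-1})$ is the Levi form of $\frac12\ip{S^{-1}z}{z}$, and
\begin{equation}\label{e:det}
\pi^n\Delta(S)=\frac{\det S}{r_1\cdots r_n}.
\end{equation}
By continuity, $P(S)$ is Hermitian and $0\le P(S)\le4S$ for all generic $S$. Since $(1-e^{-1/r})^{-1}\le1+r$, the quotient in \eqref{e:W} is bounded on bounded sets. Hence $W_q$ is continuous on the cone of non-negative matrices.

We call $S$ \emph{inactive} if it is not generic or if $\dim\Ker S>n-q$, and \emph{active} otherwise. Since $P(S)$ vanishes on $\Ker S+J\Ker S$, we have $W_q(S)=0$ for inactive $S$. Enlarging the kernel of an inactive matrix leaves it inactive.

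For a real quadratic polynomial $\phi$ on $\C^d$ whose Levi form has eigenvalues $\mu_1,\dots,\mu_d>0$, put
\[
E_q(\phi)=\pi^{-d}\sum_{|I|=q}e^{-\sum_{j\in I}\mu_j}\prod_{j=1}^d\frac{\mu_j}{1-e^{-\mu_j}}.
\]

\begin{lem}\label{l:algebra}
Let $m+d=n$, and let $\Psi:\C^m\times\C^d\to\C^n$ be complex linear, volume preserving, and isometric on $0\times\C^d$. Let $\phi(y,w'')$ be a quadratic polynomial on $\R^m\times\C^d$ with real Hessian $B>0$. Let $S$ be the covariance of $\Psi(iy,w'')$ for the probability density proportional to $e^{-\phi}$. Then
\[
W_q(S)\det B=(4\pi)^{-m}E_q(\phi(0,\cdot)).
\]
\end{lem}

\begin{proof}
Let $S_s$ be the covariance of $\Psi(x+iy,w'')$ for the density proportional to $e^{-|x|^2/2s-\phi}$. Then $S_s\to S$ as $s\to0$, and $\det S_s=s^m/\det B$. The Levi form of $|x|^2/2s+\phi$ has the block $(4s)^{-1}+O(1)$ on $\C^m$, bounded off-diagonal blocks, and the Levi form of $\phi(0,\cdot)$ on $\C^d$. Thus $m$ eigenvalues of $P(S_s)$ tend to $0$, and the others tend to the $1/\mu_j$. By \eqref{e:det}, $\pi^n\Delta(S_s)\to4^{-m}\mu_1\cdots\mu_d/\det B$. Now use the continuity of $W_q$.
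\end{proof}

Every generic $S$ arises in this way, with $m=\dim\Ker S$. Hence $W_q(S)>0$ for active $S$.

\subsection{The $\dbar$-Neumann Laplacian}
We take the forms $d\ol z_I$ to be orthonormal and use Lebesgue measure. Let $\dbar$ have its maximal domain in $L^2$, and let $\dbar^*$ be its Hilbert space adjoint. The operator $\mathcal D=\dbar+\dbar^*$ on forms of all degrees is self-adjoint, and $\Box^q$ is the restriction of $\mathcal D^2$ to degree $q$. Put
\[
Q(u)=\|\mathcal Du\|^2=\|\dbar u\|^2+\|\dbar^*u\|^2,\qquad |\ol\nabla u|^2=\sum_{I,j}\Big|\frac{\partial u_I}{\partial\ol z_j}\Big|^2.
\]

\begin{lem}\label{l:basic}
Let $\beta\le0$ be a convex function on $\Omega$ with $(\beta_{j\ol l})\geq(\gamma_{j\ol l})\geq0$ in the sense of distributions, where $\gamma$ is continuous. For $u\in\Dom\mathcal D$,
\begin{equation}\label{e:basic}
\|\ol\nabla u\|^2\le Q(u),\qquad \sum_K\sum_{j,l}\int_\Omega e^\beta\gamma_{j\ol l}\,u_{jK}\ol{u_{lK}}\le Q(u),
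\end{equation}
where $K$ runs over increasing multiindices.
\end{lem}

\begin{proof}
For a smooth bounded pseudoconvex domain and $\beta\le0$ smooth up to the boundary, these are the Morrey--Kohn inequality and its twisted form; see \cite[Chapter 2]{St10}. Mollifying $\beta$, we obtain them on smooth convex domains $\Omega_k\Subset\Omega$ which increase to $\Omega$.

Put $f=(\mathcal D+i)u$ and $u_k=(\mathcal D_{\Omega_k}+i)^{-1}f$, and extend $u_k$, $\dbar u_k$, $\dbar^*u_k$ by zero. Along a subsequence they converge weakly, to $u'$, $\dbar u'$ and some $a$. Testing against restrictions of elements of $\Dom\dbar$ gives $a=\dbar^*u'$. Thus $(\mathcal D+i)u'=f$ and $u'=u$. Since $\|u_k\|^2+Q(u_k)\le\|f\|^2=\|u\|^2+Q(u)$, we have $\limsup Q(u_k)\le Q(u)$. The left sides in \eqref{e:basic} are weakly lower semicontinuous, which proves the lemma.
\end{proof}

\subsection{Exponential measures}
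For $\zeta\in\R^{2n}$ put
\[
Y_\zeta(z)=h(\zeta)-\ip{\zeta}{z},\qquad V(\zeta)=\int_\Omega e^{-Y_\zeta}\,dz,\qquad p_\zeta=V(\zeta)^{-1}e^{-Y_\zeta}1_\Omega.
\]
Let $b(\zeta)$ and $\Sigma(\zeta)$ be the barycenter and covariance of $p_\zeta$. They are the gradient and Hessian of $\log\int_\Omega e^{\ip{\zeta}{z}}dz$. For $z_0\in\Omega$, this function minus $\ip{\zeta}{z_0}$ is strictly convex and proper. Hence $b:\R^{2n}\to\Omega$ is a diffeomorphism with differential $\Sigma$.

We use a standard fact: a log-concave probability density $p$ on $\R^{2n}$ with barycenter $0$ and identity covariance satisfies
\begin{equation}\label{e:isotropic}
c\,1_{\{|x|\le c\}}\le p(x)\le Ce^{-c|x|},
\end{equation}
with constants depending only on $n$. The lower bound and the bound $p\le C$ are in \cite[Theorem 5.14]{LV07}. The decay follows by log-concavity, because $\{p\ge c/2\}$ is convex, contains a fixed ball and has bounded volume.

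\begin{lem}\label{l:exp}
Write $b=b(\zeta)$ and $\Sigma=\Sigma(\zeta)$. The following hold uniformly in $\zeta$.
\begin{enumerate}
\item[(a)] $Y_\zeta(b)\le4n$, $\int Y_\zeta^2p_\zeta\le C$, $\ip{\Sigma\zeta}{\zeta}\le C$, and $\Sigma\le C\varrho(\zeta)$.
\item[(b)] If $|\Sigma^{-1/2}w|\le c$, then $b+w\in\Omega$. If $z\in\Omega$, then
\[|\Sigma^{-1/2}(z-b)|\le C(1+Y_\zeta(z)).\]
\item[(c)] $\Sigma\geq c(1+|\zeta|)^{-2}$.
\item[(d)] If $|\Sigma^{-1/2}(b(\zeta')-b)|\le c$, then $c\Sigma\le\Sigma(\zeta')\le C\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $a\in\ol\Omega$ with $Y_\zeta(a)=0$. The map $z\mapsto(z+a)/2$ sends $\Omega$ into itself and halves $Y_\zeta$. Hence $\int e^{Y_\zeta/2}p_\zeta\le4^n$, which gives the first three bounds in (a). The last follows from \eqref{e:R}, which says that $|z-a|^2\le2\varrho(\zeta)Y_\zeta(z)$.

Part (b) follows from \eqref{e:isotropic} and $p_\zeta(z)\geq e^{-Y_\zeta(z)}p_\zeta(b)$. For (c), apply (b) to the points $b+(z-b)/(1+|\zeta|)$, $z\in\Omega$, at which $Y_\zeta\le C$.

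For (d), let $M(z)=(\Omega-z)\cap(z-\Omega)$. If $w\in M(b)$, then $Y_\zeta(b+w)\le2Y_\zeta(b)$. So by (a) and (b), $M(b)$ lies between two fixed multiples of the ellipsoid $\{|\Sigma^{-1/2}w|\le1\}$. Finally, if $z'\in z+\frac12M(z)$, convexity gives $\frac12M(z)\subset M(z')\subset\frac32M(z)$.
\end{proof}

From \eqref{e:R} we also get, with $a$ the support point of $\xi$,
\begin{equation}\label{e:second}
0\le h(\xi+\eta)-h(\xi)-\ip{a}{\eta}\le\tfrac12\varrho(\xi)|\eta|^2.
\end{equation}
So $D^2h\le\varrho$. As $r_n(D^2h)=0$ and $q\geq1$, it follows that
\[W_q(D^2h)\le C\varrho^n(1+\varrho)^{n-1}e^{-1/(4\varrho)}.\]
By \eqref{e:polar}, the integral in \eqref{e:main} is finite.

\section{The estimates of the heat kernel}\label{s:estimate}

\subsection{The boundary layer}
For $s>0$ let $\Omega^-_s=\{b(\zeta):\varrho(\zeta)\le s\}$.

\begin{lem}\label{l:layer}
For $u\in\Dom\mathcal D$ of degree $q\ge1$, we have $\int_{\Omega_s^-}|u|^2\le Cs\,Q(u)$.
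\end{lem}

\begin{proof}
Let $a_\zeta$ be the support point of $\zeta$, and put
\[
\beta(z)=\sup_{\varrho(\zeta)\le s}\Big(\frac{|z-a_\zeta|^2}{2s}-Y_\zeta(z)\Big).
\]
Then $\beta\le0$ on $\Omega$ by \eqref{e:R}, and $\beta-|z|^2/2s$ is convex. By Lemma~\ref{l:exp}(a), $\beta\geq-4n$ on $\Omega^-_s$. Apply Lemma~\ref{l:basic} with $\gamma_{j\ol l}=\delta_{jl}/2s$.
\end{proof}

\subsection{The averaging operators}
Let $0<t\le1$. For $z=b(\zeta)$ put
\[
\mathcal B_z=\{w\in\C^n:\ t^{-1}|w|^2+\ip{P(\Sigma(\zeta))^{-1}w}{w}<\eps^2\}.
\]
This ellipsoid is invariant under $w\mapsto e^{i\vartheta}w$. By Lemma~\ref{l:exp}(b) and (d), there is an $\eps_0>0$ with the following property. If $\eps\le\eps_0$ and $z'\in z+\mathcal B_z$, then $z'\in\Omega$ and $c\mathcal B_z\subset\mathcal B_{z'}\subset C\mathcal B_z$. We always take $\eps\le\eps_0$. Let $A^\eps u(z)$ be the mean of $u$ over $z+\mathcal B_z$, taken coefficient by coefficient. By Schur's test, $A^\eps$ is bounded on $L^2(\Omega)$, uniformly in $\eps$ and $t$.

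\begin{lem}\label{l:average}
For $u\in\Dom\mathcal D$, we have $\|u-A^\eps u\|^2\le C\eps^2t\,Q(u)$.
\end{lem}

\begin{proof}
Let $u$ be smooth. By rotation invariance, $\sum w_j\partial_{z_j}u(z+sw)$ and $\sum\ol w_j\partial_{\ol z_j}u(z+sw)$ have the same mean over $w\in\mathcal B_z$. Hence
\[
A^\eps u(z)-u(z)=\frac2{|\mathcal B_z|}\int_0^1\int_{\mathcal B_z}\sum_j\ol w_j\frac{\partial u}{\partial\ol z_j}(z+sw)\,dw\,ds.
\]
Since $|w|\le\eps\sqrt t$, we get $|A^\eps u-u|\le2\eps\sqrt t\int_0^1A^{s\eps}|\ol\nabla u|\,ds$. By local mollification this holds almost everywhere for $u\in\Dom\mathcal D$. Now use \eqref{e:basic}.
\end{proof}

Let $r_j=r_j(\Sigma(\zeta))$. Then $|\mathcal B_z|^{-1}=C\eps^{-2n}\prod(t^{-1}+r_j^{-1})$. Distinguishing the cases $r_n\geq t$ and $r_n<t$, we find
\begin{equation}\label{e:volume}
t^n|\mathcal B_z|^{-1}\le C_\eps(1+U_t(z)),\qquad U_t(z)=\frac{t^n(1+r_1/t)^{n-1}}{r_1\cdots r_n}.
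\end{equation}
We shall often substitute $z=b(\xi/t)$, so that $dz=t^{-2n}\det\Sigma(\xi/t)\,d\xi$. By \eqref{e:det} and Lemma~\ref{l:exp}(a), $U_t\,dz\le C\varrho(\xi)^n(1+\varrho(\xi))^{n-1}d\xi$. So \eqref{e:polar} gives
\begin{equation}\label{e:U}
\int_{\Omega\setminus\Omega^-_{at}}U_t\,dz\le C(a^{-1}+a^{-n}),\qquad a>0.
\end{equation}

\begin{prop}\label{p:count}
The spectrum of $\Box^q$ is discrete, and $N_q(\lambda)\le C\lambda^n$ for $\lambda\geq1$.
\end{prop}

\begin{proof}
Let $T=1_{\Omega\setminus\Omega^-_{\sigma t}}A^\eps$. By \eqref{e:volume} and \eqref{e:U}, its Hilbert--Schmidt norm satisfies $\|T\|^2_{HS}\le C_{\eps,\sigma}t^{-n}$. By Lemmas~\ref{l:layer} and~\ref{l:average}, $\|u-Tu\|^2\le C(\sigma+\eps^2)tQ(u)$ in degree $q$. Thus the inclusion of the form domain in $L^2$ is a norm limit of compact operators. Fix $\sigma$ and $\eps$ so small that $\|Tu\|\geq\frac12\|u\|$ for every eigenform with eigenvalue at most $1/t$. Then $N_q(1/t)\le4\|T\|_{HS}^2$.
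\end{proof}

\subsection{Reduction to the middle region}
Let $u_j$ be an orthonormal basis of eigenforms of $\Box^q$, with eigenvalues $\lambda_j$. Put
\[
e_t=\sum_je^{-t\lambda_j}|u_j|^2,\qquad e_t^\eps=\sum_je^{-t\lambda_j}|A^\eps u_j|^2.
\]
With $\psi_I=|\mathcal B_z|^{-1}1_{z+\mathcal B_z}d\ol z_I$, we have
\begin{equation}\label{e:smeared}
e_t^\eps(z)=\sum_{|I|=q}(e^{-t\Box^q}\psi_I\mid\psi_I)\le\binom nq|\mathcal B_z|^{-1}.
\end{equation}
We transfer these functions to the space of normals by setting
\[
f_t(\xi)=t^{-n}\det\Sigma(\xi/t)\,e_t(b(\xi/t)),
\]
so that $f_t\,d\xi=t^ne_t\,dz$. We define $f_t^\eps$ from $e^\eps_t$ in the same way. For $0<\sigma<1$, let $\mathcal A_\sigma=\{\xi:\sigma<\varrho(\xi)\le1/\sigma\}$. This set has finite measure by \eqref{e:polar}.

\begin{prop}\label{p:reduce}
We have $\|f_t-f_t^\eps\|_{L^1(\R^{2n})}\le C\eps$, and
\begin{equation}\label{e:fbound}
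f_t^\eps(\xi)\le C_{\eps,\sigma}\,\Delta\big(t^{-1}\Sigma(\xi/t)\big)\le C'_{\eps,\sigma}\quad\text{on }\mathcal A_\sigma.
\end{equation}
Moreover,
\begin{equation}\label{e:reduce}
\lim_{\sigma\to0}\limsup_{t\to0}\Big|t^n\Tr e^{-t\Box^q}-\binom nq\frac{\vol(\Omega)}{\pi^n}-\int_{\mathcal A_\sigma}f_t\,d\xi\Big|=0.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{l:average} and Proposition~\ref{p:count},
\[\|e_t-e_t^\eps\|_{L^1}\le C\eps\sum_j e^{-t\lambda_j}\sqrt{t\lambda_j}\le C\eps t^{-n}.\]
The bound \eqref{e:fbound} follows from \eqref{e:smeared}, \eqref{e:det} and $\Sigma(\xi/t)\le Ct/\sigma$.

It remains to treat the two regions outside $b(\mathcal A_\sigma/t)$. By Lemma~\ref{l:layer} and Proposition~\ref{p:count}, $t^n\int_{\Omega^-_{\sigma t}}e_t\le C\sigma$. Next fix $z\in\Omega$. It lies outside $\Omega^-_{t/\sigma}$ for small $t$. After dilation by $t^{-1/2}$ about $z$, the resolvents of $t\Box^q$ converge strongly to those of $-\sum\partial_{w_j}\partial_{\ol w_j}$ on $\C^n$, since $C^\infty_c$ is a core for the latter. So $t^ne_t^\eps(z)\to\binom nq\pi^{-n}c_\eps$, where $c_\eps$ is the mean of $e^{-|w-\tilde w|^2}$ over $|w|,|\tilde w|<\eps$. By \eqref{e:smeared}, \eqref{e:volume}, \eqref{e:U} and dominated convergence,
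\[
\limsup_{t\to0}\Big|t^n\int_{\Omega\setminus\Omega^-_{t/\sigma}}e_t^\eps-\binom nq\frac{c_\eps\vol(\Omega)}{\pi^n}\Big|\le C_\eps\sigma.
\]
Let $\sigma\to0$ and then $\eps\to0$.
\end{proof}

\section{The scaling limits}\label{s:scaling}

\subsection{Regular sequences}
For a function $F\geq0$ on $\R^{2n}$, put
\[
(\mathcal K_tF)(\xi)=\det\Sigma(\zeta)\int_{\R^{2n}}F(t\zeta')\,p_{\zeta'}(b(\zeta))\,d\zeta',\qquad\zeta=\xi/t.
\]
It is useful to write this in an affine chart. Let $T$ be an invertible real linear map, let $G_T=T^{-1}(\Omega-b(\zeta))$, and let $Z_T(\theta)=\int_{G_T}e^{\ip{\theta}{u}}du$. The substitution $\theta=T^*\zeta'$ gives
\begin{equation}\label{e:chart}
(\mathcal K_tF)(\xi)=\det\big(T^{-1}\Sigma(\zeta)T^{*-1}\big)\int F(tT^{*-1}\theta)\,\frac{d\theta}{Z_T(\theta)}.
\end{equation}
Let $\chi_M$ be the characteristic function of $\{|\xi|\le M\}$.

\begin{lem}\label{l:K}
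We have $\int\mathcal K_tF=\int F$ and $\mathcal K_t1\le C$. Moreover,
\[\int_{|\xi|>M'}\mathcal K_t(\chi_MF)\le \frac{C(1+M)}{M'}\int\chi_MF.\]
\end{lem}

\begin{proof}
The first identity is Fubini's theorem with $z=b(\zeta)$. For the second claim take $T=\Sigma(\zeta)^{1/2}$. Then $G_T$ contains a fixed ball about $0$, so $Z_T(\theta)\geq ce^{c|\theta|}$.

For the third, note that $|\zeta|\dist(b(\zeta),\partial\Omega)\le Y_\zeta(b(\zeta))\le4n$. A homothety of ratio $1-\vartheta$ about a fixed interior point maps $\Omega$ onto a set at distance at least $c\vartheta$ from $\partial\Omega$. This set has $p_{\zeta'}$-measure at least $(1-\vartheta)^{2n}e^{-C\vartheta|\zeta'|}$. Take $\vartheta=Ct/M'$ and $|\zeta'|\le M/t$.
\end{proof}

The error in the Taylor expansion of $h$ is measured by
\[
\omega_t(\xi)=\min\Big\{1,\sup_{0<|\eta|\le t^{1/4}}\frac{|h(\xi+\eta)-h(\xi)-\ip{\nabla h(\xi)}{\eta}-\frac12\ip{D^2h(\xi)\eta}{\eta}|}{|\eta|^2}\Big\},
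\]
with $\omega_t(\xi)=1$ if there is no expansion. Then $\omega_t\to0$ almost everywhere.

We also need to exclude normals at which $V$ is small compared with its values at distant points on a line. Let $\mathbf e_1,\dots,\mathbf e_{2n}$ be the standard basis of $\R^{2n}$. For integers $1\le l<l'$, let $B_t(i,l,l')$ be the set of $\xi$ such that
\[
V(t^{-1}\xi+st^{-1/2}\mathbf e_i)\geq2V(t^{-1}\xi)\quad\text{whenever }l\le|s|\le l'.
\]
Two points of this set on a line parallel to $\mathbf e_i$ cannot be at a distance in $[l\sqrt t,l'\sqrt t]$. Hence
\begin{equation}\label{e:sparse}
\int\chi_M1_{B_t(i,l,l')}\le C_M(l/l'+l\sqrt t).
\end{equation}

Call a compact set $X$, contained in some $\mathcal A_\sigma$, \emph{admissible} if it has the following two properties. First, $D^2h$ exists on $X$, is continuous on $X$, and has a kernel of constant dimension $m$ there. Second, if $3\le m\le n-q$, there is a $c>0$ such that for every $\xi\in X$, $h$ is affine on the ball of radius $c$ about $\xi$ in $\xi+\Ker D^2h(\xi)$. By Lusin's theorem and (B$_q$), every measurable subset of $\R^{2n}$ is a countable disjoint union of admissible sets, up to a null set.

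\begin{defin}\label{d:regular}
A sequence $(t_k,\xi_k)$ with $t_k\to0$ is \emph{regular} if the $\xi_k$ lie in one admissible set and, for all $M$, $i$ and $l$,
\begin{gather}
\omega_{t_k}(\xi_k)\to0,\qquad \mathcal K_{t_k}(\chi_M\omega_{t_k})(\xi_k)\to0,\label{e:reg1}\\
\lim_{l'\to\infty}\limsup_{k\to\infty}\mathcal K_{t_k}(\chi_M1_{B_{t_k}(i,l,l')})(\xi_k)=0.\label{e:reg2}
\end{gather}
\end{defin}

Fix a regular sequence. Write $\zeta_k=\xi_k/t_k$, $b_k=b(\zeta_k)$ and $\Sigma_k=\Sigma(\zeta_k)$. We pass to subsequences freely. In particular, we may assume that $D^2h(\xi_k)\to S_0$, where $\dim\Ker S_0=m$, and that $\Sigma_k/t_k\to S_1$.

\begin{lem}\label{l:kernel}
We have $\Ker S_1=\Ker S_0$.
\end{lem}

\begin{proof}
Let $a_k=\nabla h(\xi_k)$ and fix $\eta$. By \eqref{e:reg1}, for $z\in\Omega$,
\[
|\ip{\eta}{z-a_k}|/\sqrt{t_k}\le Y_{\zeta_k}(z)+\tfrac12\ip{S_0\eta}{\eta}+o(1).
\]
If $\eta\in\Ker S_0$, Lemma~\ref{l:exp}(a) gives $\ip{S_1\eta}{\eta}\le C$ with $C$ independent of $\eta$. So $\eta\in\Ker S_1$.

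Conversely, Lemma~\ref{l:exp}(b) shows that $h(\zeta_k+\eta')-h(\zeta_k)-\ip{\eta'}{b_k}\le C|\Sigma_k^{1/2}\eta'|$ whenever the right side is at most $1$. Take $\eta'=\pm\eta/\sqrt{t_k}$ with $\eta\in\Ker S_1$, and add the two inequalities. In the limit we get $\ip{S_0\eta}{\eta}=0$.
\end{proof}

\subsection{The scaling maps}
We now choose real linear maps $T_k$ such that $T_k^{-1}\Sigma_kT_k^{*-1}$ converges to a positive definite matrix $\widetilde\Sigma$. If $S_0$ is not generic, take $T_k=\Sigma_k^{1/2}$.

Suppose that $S_0$ is generic, and put $d=n-m$. Let $E_k$ be spanned by the eigenvectors of the $2n-m$ largest eigenvalues of $\Sigma_k$. By Lemma~\ref{l:kernel}, $E_k$ converges to the range of $S_0$. So $H_k=E_k\cap JE_k$ has complex dimension $d$ for large $k$. Choose volume preserving complex linear maps $\Psi_k:\C^m\times\C^d\to\C^n$, converging to a map $\Psi$, such that
\[
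\Psi_k(0\times\C^d)=H_k\ \text{isometrically},\quad\Psi_k(\C^m\times0)=H_k^\perp,\quad\Psi_k(i\R^m\times\C^d)=E_k.
\]
Write $z-b_k=\Psi_k(z',z'')$. Let $L_k$ be the square root of the covariance of $\re z'$ under $p_{\zeta_k}$. Since $\re z'$ depends only on the $E_k^\perp$-component of $z-b_k$, we have $\|L_k\|=o(\sqrt{t_k})$. For $u=(x,v)$, with $x\in\R^m$ and $v=(y,w'')\in E:=\R^m\times\C^d$, put
\begin{equation}\label{e:T}
T_ku=\Psi_k(L_kx+i\sqrt{t_k}\,y,\ \sqrt{t_k}\,w'').
\end{equation}
The components of $z$ in $E_k$ and $E_k^\perp$ are uncorrelated. The first has covariance comparable to $t_k$, and the second has covariance $o(t_k)$. Hence the covariance of $T_k^{-1}(z-b_k)$ has a block diagonal, positive definite limit, as required. Note also that $T_k/\sqrt{t_k}\to T_0$, where $T_0(x,v)=\Psi(iy,w'')$.

In both cases, put $G_k=T_k^{-1}(\Omega-b_k)$. These convex sets contain a fixed ball about $0$. We may assume that they converge locally in the Hausdorff sense to an open convex set $G$, and, by Lemma~\ref{l:exp}(a), that $T_k^*\zeta_k\to\theta_0$. Let $h_k$, $h_G$ be the support functions and $Z_k$, $Z$ the Laplace transforms of $G_k$, $G$. Let $\mathcal O$ be the open cone of all $\theta$ which are negative on the non-zero vectors of the recession cone of $\ol G$. It equals $\{Z<\infty\}$, and also the interior of $\{h_G<\infty\}$. By Lemma~\ref{l:exp}(b), $\theta_0\in\mathcal O$.

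For $\theta$ in a compact subset of $\mathcal O$ and large $k$, we have
\begin{equation}\label{e:coercive}
\ip{\theta}{u}\le C-c|u|,\qquad u\in G_k.
\end{equation}
Indeed, $\ip{\theta}{u}\le-2$ on the intersection of $\ol G$ with a large sphere. So $\ip{\theta}{u}\le-1$ on the intersection of $G_k$ with this sphere, and convexity gives \eqref{e:coercive}. Consequently $h_k$, $Z_k$ and the covariances of the exponential measures on $G_k$ converge locally uniformly on $\mathcal O$. Outside $\mathcal O$, Fatou's lemma gives $Z_k\to\infty$. Finally, we record that
\begin{equation}\label{e:dominate}
Z_k(\theta)\geq ce^{c|\theta|},\qquad |t_kT_k^{*-1}\theta|\le C|\theta|,
\end{equation}
the second bound being a consequence of Lemma~\ref{l:exp}(c).

\subsection{The shape of the limit}

\begin{prop}\label{p:shape}
Suppose that $S_0$ is active. There are an open convex set $K\subset\R^m$ containing $0$, and a quadratic polynomial map $\Phi:E\to\R^m$ with $\Phi(0)=0$, such that
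\[
G=\{(x,v):x-\Phi(v)\in K\}.
\]
We have $\mathcal O=\Xi\times E$, where $\Xi$ is the set on which $\widehat K(\alpha)=\int_Ke^{\ip{\alpha}{x}}dx$ is finite. For $\alpha\in\Xi$, the polynomial $\phi_\alpha=-\ip{\alpha}{\Phi}$ has positive definite Hessian $B_\alpha$. Moreover, $S_1=S_0$.
\end{prop}

\begin{proof}
\emph{Step 1: the support function is quadratic along $E$.}
Let $\theta\in\mathcal O$. By \eqref{e:reg1}, \eqref{e:chart} and \eqref{e:dominate}, there are $\theta_k\to\theta$ with $\omega_{t_k}(t_kT_k^{*-1}\theta_k)\to0$. For $\eta\in E$ we have $|T_k^{*-1}(0,\eta)|\le C|\eta|/\sqrt{t_k}$. Hence $h_k(\theta_k+(0,\eta))$ differs by $o(1)$ from a polynomial in $\eta$ of degree at most $2$, locally uniformly on $E$. These polynomials converge near $\eta=0$, and therefore on all of $E$. It follows that $h_G$ is finite on the open set $\mathcal O+(0\times E)$. So $\mathcal O=\Xi\times E$ for an open convex cone $\Xi$, and $h_G(\alpha,\cdot)$ is a convex polynomial of degree at most $2$ for each $\alpha\in\Xi$.

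By the first condition in \eqref{e:reg1}, the quadratic part of $e\mapsto h_G(\theta_0+T_0^*e)$ is $\frac12\ip{S_0e}{e}$. Write $\theta_0=(\alpha_0,\eta_0)$. Since $S_0$ has rank $\dim E$, the Hessian of $h_G(\alpha_0,\cdot)$ is positive definite. The same is true for every $\alpha\in\Xi$. To see this, write $\alpha_0=s\alpha+(1-s)\alpha'$ with $\alpha'\in\Xi$ and $0<s<1$, and use
\[h_G(\alpha_0,s\eta)\le s\,h_G(\alpha,\eta)+(1-s)h_G(\alpha',0).\]
Denote the Hessian of $h_G(\alpha,\cdot)$ by $B_\alpha^{-1}$.

Let $K_v=\{x:(x,v)\in\ol G\}$ and $\kappa(\alpha,v)=\sup_{x\in K_v}\ip{\alpha}{x}$. For $\alpha\in\Xi$, the function $-\kappa(\alpha,\cdot)$ is convex and lower semicontinuous, and its Legendre transform is $h_G(\alpha,\cdot)$. So all $K_v$ are non-empty, and
\[
\kappa(\alpha,v)=\kappa_0(\alpha)+\kappa_1(\alpha,v)+\kappa_2(\alpha,v),\qquad\kappa_2(\alpha,v)=-\tfrac12\ip{B_\alpha v}{v},
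\]
with $\kappa_1$ linear in $v$. All three terms are homogeneous of degree one in $\alpha$. The function $\kappa_2(\cdot,v)=\lim_{s\to\infty}s^{-2}\kappa(\cdot,sv)$ is convex.

\emph{Step 2: the recession cone.}
The sets $K_v$ have a common recession cone $\Gamma$, and $\Xi$ consists of the $\alpha$ which are negative on $\Gamma\setminus0$. We have $\Gamma\neq0$, because $h_G(0,\cdot)$ is homogeneous of degree one and so $0\notin\Xi$.

We claim that $\Gamma$ has interior points if $m\geq3$. Since $S_0$ is active, $m\le n-q$. Admissibility then gives
\[|\ip{\eta}{z-\nabla h(\xi_k)}|\le t_kY_{\zeta_k}(z)\quad\text{for }\eta\in\Ker D^2h(\xi_k),\ |\eta|\le c.\]
By the min-max principle and Lemma~\ref{l:exp}(a) and (c), the $m$ smallest eigenvalues of $\Sigma_k$ are comparable to $t_k^2$. We may therefore assume that $t_kT_k^{-1}$ converges to a linear map $\Lambda$ onto $\R^m\times0$, and that $b_k\to b_\infty$. For $z\in\Omega$ and $s>0$, we have $st_kT_k^{-1}(z-b_k)\in G_k$ for large $k$. Hence $\Gamma$ contains the open set $\Lambda(\Omega-b_\infty)$.

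\emph{Step 3: $\kappa_2(\cdot,v)$ is linear for every $v$.}
This is clear by homogeneity if $m=1$. Let $m\geq2$ and suppose that it fails. Then for some $v_0$ and some $\alpha_1\in\Xi$, the convex function $\kappa_2(\cdot,v_0)$ is not affine on any neighborhood of $\alpha_1$. Let $\delta>0$ be small. The constants below do not depend on $\delta$. We can choose $\alpha^\pm$ within distance $\delta$ of $\alpha_1$ such that the polynomial
\[
\mathcal P(v)=\kappa(\alpha^+,v)+\kappa(\alpha^-,v)-2\kappa\big(\tfrac12(\alpha^++\alpha^-),v\big)
\]
has a non-zero quadratic part $\mathcal P_2\geq0$.

Let $|\alpha-\alpha_1|<\delta$, and put $\mathsf y(x)=\kappa(\alpha,v)-\ip{\alpha}{x}$ on $K_v$. We first show that the cap $\{x\in K_v:\mathsf y\le1\}$ has diameter greater than $1/(4\delta)$ whenever $\mathcal P(v)>1$. Suppose not, and take $a\in K_v$ with $\mathsf y(a)=0$. Convexity gives $|x-a|\le(1+\mathsf y(x))/(4\delta)$ on $K_v$. So $0\le\kappa(\alpha',v)-\ip{\alpha'}{a}\le\frac12$ for $|\alpha'-\alpha|\le2\delta$, and therefore $\mathcal P(v)\le1$.

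It follows that
\begin{equation}\label{e:cap}
I(\alpha,v):=\int_{K_v}e^{-\mathsf y(x)}dx\geq c/\delta\quad\text{if }\mathcal P(v)>1.
\end{equation}
Indeed, take a segment of length $1/(4\delta)$ in the cap, and add to it the vectors of $\Gamma$ of length at most one. The resulting set lies in $K_v$, and $\mathsf y\le C$ on it. If $m\geq3$, its volume is at least $c/\delta$ by Step 2. If $m=2$, fix a unit vector $\gamma\in\Gamma$. Then $\ip{\alpha}{\gamma}\le-c$, whereas $\ip{\alpha}{\cdot}$ varies by at most $1$ on the segment. So the segment and $\gamma$ span a parallelogram of area at least $c/\delta$.

Now consider $V_G=Ze^{-h_G}$. Completing the square gives
\[
V_G(\alpha,\eta)=\int_Ee^{-\frac12\ip{B_\alpha v}{v}}I(\alpha,v+v_\alpha+B_\alpha^{-1}\eta)\,dv,
\]
where $v_\alpha$ is the maximum point of $\kappa(\alpha,\cdot)$. Write $T_0^*\mathbf e_i=(0,\eta_i)$. The $\eta_i$ span $E$, so for each $\alpha$ there is an $i$ with $\mathcal P_2(B_\alpha^{-1}\eta_i)>0$. For this $i$, \eqref{e:cap} and Fatou's lemma give
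\[
\liminf_{|s|\to\infty}V_G(\alpha,\eta+s\eta_i)\geq c/\delta.
\]
If $\delta$ is small enough, the right side exceeds $3V_G(\alpha,\eta)$ for all $|\alpha-\alpha_1|<\delta$ and $|\eta|<1$. So there are $i$, $l$ and a compact set $\mathcal U\subset\mathcal O$ of positive measure such that
\[V_G(\theta+sT_0^*\mathbf e_i)\geq3V_G(\theta)\quad\text{for }\theta\in\mathcal U,\ |s|\geq l.\]
The functions $V(T_k^{*-1}\theta)/|\det T_k|=Z_ke^{-h_k}$ converge to $V_G$ locally uniformly on $\mathcal O$. Hence, for each $l'$ and all large $k$, we have $t_kT_k^{*-1}\mathcal U\subset B_{t_k}(i,l,l')$. In view of \eqref{e:chart} and \eqref{e:dominate}, this contradicts \eqref{e:reg2}.

\emph{Step 4: conclusion.}
By Step 3, $\kappa_0+s\kappa_1(\cdot,v)$ is convex for all $s\in\R$. So $\kappa_1(\cdot,v)$ is linear as well. Thus $\kappa(\alpha,v)=\kappa_0(\alpha)+\ip{\alpha}{\Phi(v)}$ with $\Phi$ quadratic, which means that $K_v=K_0+\Phi(v)$. Take for $K$ the interior of $K_0$. Under the exponential measure on $G$ with parameter $(\alpha,\eta)$, the variable $v$ is now Gaussian with covariance $B_\alpha^{-1}$. Therefore $S_1=T_0B_{\alpha_0}^{-1}T_0^*$, where $T_0$ is regarded as a map on $E$. By Step 1 this matrix equals $S_0$.
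\end{proof}

\section{Asymptotics of the heat kernels}\label{s:asymptotics}

\subsection{The scaled operators}
We keep the regular sequence, and suppose in this subsection that $S_0$ is generic. Introduce the holomorphic coordinates
\[w=(w',w'')=(L_k^{-1}z',z''/\sqrt{t_k}).\]
In these coordinates $\Omega$ becomes
\[
D_k=\{w:(\re w',\ L_k\im w'/\sqrt{t_k},\ w'')\in G_k\}.
\]
The sets $D_k$ converge to the tube $D=\{w:(\re w',0,w'')\in G\}$. We have $dz=\mathcal J_k\,dw$ with $\mathcal J_k=t_k^d(\det L_k)^2$. By \eqref{e:T},
\begin{equation}\label{e:jacobian}
t_k^{-n}\mathcal J_k^{-1}\det\Sigma_k=\det(T_k^{-1}\Sigma_kT_k^{*-1})\longrightarrow\det\widetilde\Sigma.
\end{equation}

Choose an orthonormal frame $\epsilon_1,\dots,\epsilon_n$ of constant $(0,1)$-forms adapted to $H_k^\perp\oplus H_k$, whose last $d$ elements are the $d\ol z''_j$. We transport the coefficients of a form to $D_k$, multiply them by $\mathcal J_k^{1/2}$, and extend by zero. This embeds the $L^2$ forms on $\Omega$ isometrically in the fixed space $\mathcal L=L^2(\C^n,\Lambda^\bullet\C^n)$. The operator $\sqrt{t_k}\,\dbar$ becomes
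\[
\dbar_k=\sum_{j,l\le m}(M_k)_{jl}\,\epsilon_j\wedge\frac{\partial}{\partial\ol w'_l}+\dbar'',\qquad\dbar''=\sum_{j\le d}\epsilon_{m+j}\wedge\frac{\partial}{\partial\ol w''_j},
\]
where the constant matrices $M_k$ satisfy $M_k^{-1}\to0$. Put $\mathcal D_k=\dbar_k+\dbar_k^*$. Let $\mathcal H\subset\mathcal L$ consist of the $L^2$ forms on $D$ which are holomorphic in $w'$ and contain none of $\epsilon_1,\dots,\epsilon_m$. Let $\Pi$ be the orthogonal projection onto $\mathcal H$.

\begin{lem}\label{l:weak}
If $u_k\in\Dom\mathcal D_k$ and $\|u_k\|+\|\mathcal D_ku_k\|\le C$, then every weak limit of $u_k$ belongs to $\mathcal H$.
\end{lem}

\begin{proof}
A weak limit vanishes almost everywhere outside $D$. It is holomorphic in $w'$ on $D$ by the first inequality in \eqref{e:basic} and $M_k^{-1}\to0$.

Choose a basis $\theta^1,\dots,\theta^{2n}$ of $\R^{2n}$ contained in $\mathcal O$, and put
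\[
\beta_k(z)=-1+\frac1{2n}\sum_j\exp\big(\ip{\theta^j}{T_k^{-1}(z-b_k)}-h_k(\theta^j)\big).
\]
This function is convex, with values in $[-1,0]$ on $\Omega$. Where $w$ is bounded, its real Hessian is at least $c\,|T_k^{-1}\cdot|^2$. Its Levi form there is thus at least $c\|L_k\|^{-2}$ times the orthogonal projection onto $H_k^\perp$. By the second inequality in \eqref{e:basic}, the components of $u_k$ containing one of $\epsilon_1,\dots,\epsilon_m$ have norm $O(\|L_k\|/\sqrt{t_k})=o(1)$ on bounded sets.
\end{proof}

\subsection{The heat kernel on the limit tube}
Suppose now that $S_0$ is active. We write $\varphi_\alpha(w'')=\phi_\alpha(0,w'')$. For fixed $w''$, the slice of $D$ is the tube over $K+\Phi(0,w'')$. By the Fourier transform in $\im w'$, the elements of $\mathcal H$ are exactly the forms
\begin{equation}\label{e:PW}
u(w)=(4\pi)^{-m/2}\int_\Xi e^{\alpha\cdot w'/2}a(\alpha,w'')\,d\alpha
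\end{equation}
for which
\[\|u\|^2=\int_\Xi\widehat K(\alpha)\int_{\C^d}|a|^2e^{-\varphi_\alpha}\,dw''d\alpha<\infty.\]
Give $\dbar''$ its maximal domain in $\mathcal H$. It is the direct integral of the maximal operators $\dbar$ on the spaces $L^2(\C^d,e^{-\varphi_\alpha})$. Cutting off and mollifying $a$, we see that the forms \eqref{e:PW} with $a\in C_c^\infty(\Xi\times\C^d)$ are a core. Put $\mathcal D_\infty=\dbar''+\dbar''^{*}$, where the adjoint is taken in $\mathcal H$.

Let $k_\alpha(w'',\tilde w'')$ be the heat kernel at time $1$ of the weighted $\dbar$-Laplacian on $(0,q)$-forms on $\C^d$, with respect to $e^{-\varphi_\alpha}dw''$. The pluriharmonic part of $\varphi_\alpha$ can be removed by a holomorphic gauge transformation. So Mehler's formula (see \cite[Appendix E.2]{MM07}) gives
\[
\tr k_\alpha(w'',w'')=E_q(\varphi_\alpha)e^{\varphi_\alpha(w'')}.
\]
In degree $q$, the kernel of $e^{-\mathcal D_\infty^2}\Pi$ is therefore
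\begin{equation}\label{e:kernel}
k_\infty(w,\tilde w)=(4\pi)^{-m}\int_\Xi e^{\alpha\cdot(w'+\ol{\tilde w'})/2}\,k_\alpha(w'',\tilde w'')\,\frac{d\alpha}{\widehat K(\alpha)}.
\end{equation}
Here $\widehat K(\alpha)\geq ce^{c|\alpha|}$, $E_q(\varphi_\alpha)\le C(1+|\alpha|)^d$, and $|\varphi_\alpha(w'')|\le C|\alpha||w''|$ for $|w''|\le1$. The off-diagonal values of $k_\alpha$ are bounded by the Cauchy--Schwarz inequality. Hence \eqref{e:kernel} converges and is continuous near $(0,0)$.

\begin{lem}\label{l:model}
For $\theta=(\alpha,\eta)\in\mathcal O$, let $S_\theta=\lim t_k^{-1}\Sigma(T_k^{*-1}\theta)$. Then
\[
\tr k_\infty(0,0)=\int_{\mathcal O}W_q(S_\theta)\,\frac{d\theta}{Z(\theta)}.
\]
\end{lem}

\begin{proof}
By Proposition~\ref{p:shape}, $S_\theta=T_0B_\alpha^{-1}T_0^*$, which does not depend on $\eta$. Also
\[Z(\alpha,\eta)=\widehat K(\alpha)\int_Ee^{\ip{\eta}{v}-\phi_\alpha(v)}dv.\]
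A Gaussian integration gives $\int_EZ(\alpha,\eta)^{-1}d\eta=\det B_\alpha/\widehat K(\alpha)$. By Lemma~\ref{l:algebra}, $W_q(S_\theta)\det B_\alpha=(4\pi)^{-m}E_q(\varphi_\alpha)$. Compare with \eqref{e:kernel}.
\end{proof}

\begin{prop}\label{p:strong}
If $S_0$ is active, then $e^{-\mathcal D_k^2}1_{D_k}\to e^{-\mathcal D_\infty^2}\Pi$ strongly on $\mathcal L$.
\end{prop}

\begin{proof}
Let $\psi$ be a form in the core described above. It is smooth on $\C^n$, holomorphic in $w'$, and compactly supported in $w''$. Integration by parts in \eqref{e:PW}, together with \eqref{e:coercive}, gives
\[
|\psi|+|\dbar''\psi|\le Ce^{-c|\re w'|}(1+|\im w'|)^{-m}\quad\text{on }D_k,
\]
uniformly for large $k$. Hence $1_{D_k}\psi\to1_D\psi$ and $\dbar_k(\psi|_{D_k})=1_{D_k}\dbar''\psi\to1_D\dbar''\psi$ in $\mathcal L$.

Let $f\in\mathcal L$ and $u_k=(\mathcal D_k\pm i)^{-1}1_{D_k}f$. Along a subsequence, $u_k$, $\dbar_ku_k$ and $\dbar_k^*u_k$ converge weakly to $u$, $g_1$ and $g_2$. Then $1_Df=g_1+g_2\pm iu$, and $u\in\mathcal H$ by Lemma~\ref{l:weak}. The part of $g_1$ free of $\epsilon_1,\dots,\epsilon_m$ equals $\dbar''u$ in the sense of distributions on $D$. So $u\in\Dom\dbar''$ and $\Pi g_1=\dbar''u$. Passing to the limit in $(\dbar_k^*u_k\mid\psi)=(u_k\mid\dbar''\psi)$, we obtain $u\in\Dom\dbar''^{*}$ and $\Pi g_2=\dbar''^{*}u$. Therefore $u=(\mathcal D_\infty\pm i)^{-1}\Pi f$.

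The limit does not depend on the subsequence. Moreover,
\[\|u_k\|^2=|\im(f\mid u_k)|\to|\im(f\mid u)|=\|u\|^2,\]
so the resolvents converge strongly. The proposition follows from the Stone--Weierstrass theorem.
\end{proof}

\subsection{Heat kernel asymptotics on the domain}
For $M\in\N$, define
\[
F_t^M(\xi)=\chi_M(\xi)\min\{M,\ W_q(t^{-1}\Sigma(\xi/t))\},\qquad g_t^M=\mathcal K_tF_t^M.
\]
The functions $g_t^M$ increase with $M$, and $0\le g_t^M\le CM$.

\begin{prop}\label{p:point}
Let $(t_k,\xi_k)$ be a regular sequence. Along a subsequence,
\begin{gather}
W_q(t_k^{-1}\Sigma(\xi_k/t_k))-W_q(D^2h(\xi_k))\to0,\label{e:point1}\\
\lim_{\eps\to0}\lim_{k\to\infty}f^\eps_{t_k}(\xi_k)=\lim_{M\to\infty}\limsup_{k\to\infty}g^M_{t_k}(\xi_k).\label{e:point2}
\end{gather}
\end{prop}

\begin{proof}
If $S_0$ is active, \eqref{e:point1} holds because $S_1=S_0$. If it is inactive, both terms tend to $0$ by Lemma~\ref{l:kernel}.

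The limit $S_\theta$ in Lemma~\ref{l:model} exists for $\theta\in\mathcal O$ in all cases, since $T_k/\sqrt{t_k}$ converges. It has the same kernel as $S_1$. By \eqref{e:chart}, \eqref{e:dominate} and dominated convergence, the right side of \eqref{e:point2} equals
\begin{equation}\label{e:Theta}
\det\widetilde\Sigma\int_{\mathcal O}W_q(S_\theta)\,\frac{d\theta}{Z(\theta)}.
\end{equation}
This is zero if $S_0$ is inactive.

If $S_0$ is not generic, the left side of \eqref{e:point2} is zero by \eqref{e:fbound}. So let $S_0$ be generic. In the coordinates $w$, the quadratic form $\ip{\Sigma_k^{-1}\cdot}{\cdot}$ converges to $\ip{\widetilde\Sigma^{-1}u}{u}$ with $u=(\re w',0,w'')$, and $t_k^{-1}|\cdot|^2$ converges to $|w''|^2$. Hence $\mathcal B_{b_k}$ converges to $\eps\mathcal B$, where $\mathcal B$ is a bounded open ellipsoid about $0$. By \eqref{e:smeared} and \eqref{e:jacobian},
\[
f^\eps_{t_k}(\xi_k)=\det\widetilde\Sigma\sum_{|I|=q}(e^{-\mathcal D_k^2}1_{D_k}\psi_I\mid\psi_I)+o(1),\qquad\psi_I=\frac{1_{\eps\mathcal B}}{|\eps\mathcal B|}\,\epsilon_I.
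\]
If $d<q$, then $\mathcal H$ has no non-zero forms of degree $q$, and the sum tends to zero by Lemma~\ref{l:weak}. If $d\geq q$, Proposition~\ref{p:strong} shows that for small $\eps$ the sum tends to the mean of $\tr k_\infty$ over $\eps\mathcal B\times\eps\mathcal B$. Letting $\eps\to0$ and applying Lemma~\ref{l:model}, we obtain \eqref{e:Theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Karamata's Tauberian theorem, it suffices to find the limit of the heat trace. It is enough to do so along a subsequence of an arbitrary sequence $t_k\to0$. Choose disjoint admissible sets $X_1,X_2,\dots$ such that each $\mathcal A_{1/a}$, $a=2,3,\dots$, is a union of some of them up to a null set.

Let $X$ be one of these sets. Let $\mathbf F_k$ be the map on $X$ whose countably many components are the following functions, taken at $t=t_k$:
\begin{gather*}
f_t^{1/j},\qquad g_t^M,\qquad|W_q(t^{-1}\Sigma(\cdot/t))-W_q(D^2h)|,\\
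\omega_t,\qquad\mathcal K_t(\chi_M\omega_t),\qquad\mathcal K_t(\chi_M1_{B_t(i,l,l')}).
\end{gather*}
Each component is bounded independently of $k$, so $\mathbf F_k$ takes values in a fixed compact product of intervals. By a diagonal argument, we may assume for each $X$ that the image of Lebesgue measure under $\mathbf F_k$ converges weakly to a finite measure $\mu_X$. Denote the coordinates of the first two types by $\mathsf f_j$ and $\mathsf g_M$.

By Lemma~\ref{l:K}, the coordinates of the fourth and fifth types vanish $\mu_X$-almost everywhere. Those of the sixth type decrease with $l'$. By \eqref{e:sparse} their integrals are at most $C_Ml/l'$, so they tend to zero almost everywhere as $l'\to\infty$. Every point of the support of $\mu_X$ is the limit of a sequence $\mathbf F_k(\xi_k)$ with $\xi_k\in X$. For $\mu_X$-almost every point, the sequence $(t_k,\xi_k)$ is thus regular, and Proposition~\ref{p:point} applies. We draw two conclusions.

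First, the third coordinate vanishes almost everywhere. This means that $W_q(t_k^{-1}\Sigma(\cdot/t_k))\to W_q(D^2h)$ in measure on $X$. By Lemma~\ref{l:K} and bounded convergence,
\begin{equation}\label{e:gtotal}
\begin{split}
\sum_X\int\mathsf g_M\,d\mu_X&=\lim_{k\to\infty}\int_{\R^{2n}}g^M_{t_k}\,d\xi=\lim_{k\to\infty}\int_{\R^{2n}}F^M_{t_k}\,d\xi\\
&=\int\chi_M\min\{M,W_q(D^2h)\}\,d\xi.
\end{split}
\end{equation}
The first equality uses the bound $g_t^M\le CM$ and the tail estimate of Lemma~\ref{l:K}.

Second, $\lim_j\mathsf f_j=\sup_M\mathsf g_M$ almost everywhere. By Proposition~\ref{p:reduce}, the sequence $\mathsf f_j$ is Cauchy in $L^1(\mu_X)$, and $\int_Xf_{t_k}$ differs from $\int_Xf_{t_k}^{1/j}$ by at most $C/j$. Hence
\begin{equation}\label{e:fX}
\lim_{k\to\infty}\int_Xf_{t_k}\,d\xi=\lim_{j\to\infty}\int\mathsf f_j\,d\mu_X=\sup_M\int\mathsf g_M\,d\mu_X.
\end{equation}

Proposition~\ref{p:reduce} also shows that the $f_t$ are uniformly integrable on $\mathcal A_\sigma$. So we may sum \eqref{e:fX} over the sets $X\subset\mathcal A_{1/a}$. Monotone convergence and \eqref{e:gtotal} then give
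\[
\lim_{a\to\infty}\lim_{k\to\infty}\int_{\mathcal A_{1/a}}f_{t_k}\,d\xi=\sup_M\sum_X\int\mathsf g_M\,d\mu_X=\int_{\R^{2n}}W_q(D^2h)\,d\xi.
\]
Together with \eqref{e:reduce}, this proves \eqref{e:main}.
\end{proof}

\section{The Levi form and the edges}\label{s:appl}

In this section we assume (A). We first compute the contribution of the normals with $m(\xi)=1$.

\begin{lem}\label{l:smooth}
The domain $\Omega$ is strictly convex. For $1\le q\le n-1$, the integral of $W_q(D^2h)$ over $\{m(\xi)=1\}$ equals \eqref{e:levi}.
\end{lem}

\begin{proof}
By \eqref{e:second}, the second difference quotients of $h$ are bounded by $\varrho$. So $h\in W^{2,2n}_{\rm loc}(\R^{2n}\setminus0)$, and by homogeneity $\nabla h\in W^{1,2n}(S^{2n-1})$. The exponent exceeds the dimension of the sphere. Hence $\nabla h$ is continuous, which means that $\Omega$ is strictly convex. For the same reason, the area formula holds for $\nabla h:S^{2n-1}\to\partial\Omega$; see \cite{MM73}. This map is onto, and almost every boundary point has a single preimage. So it carries the measure $\det(D^2h(\nu)|_{\nu^\perp})\,d\nu$ to $dS$.

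Let $m(\nu)=1$. By Legendre duality, $\partial\Omega$ is twice differentiable at $\nabla h(\nu)$, with second fundamental form $\mathrm{II}=(D^2h(\nu)|_{\nu^\perp})^{-1}$. For $\xi=\tau\nu$, we have $d\xi=\det(\tau\mathrm{II})\,d\tau\,dS$. Apply Lemma~\ref{l:algebra} with $m=1$, $\Psi$ unitary and $B=\tau\mathrm{II}$. Then $\mu_j=\tau\ell_j$, and we obtain \eqref{e:levi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:levi}]
If $q=n-1$, then (B$_q$) is vacuous, and $W_q(D^2h)=0$ where $m(\xi)\geq2$. If $\partial\Omega$ is of class $C^{1,1}$, the interior ball condition gives $D^2h(\nu)\geq c$ on $\nu^\perp$, so $m(\xi)=1$ almost everywhere. In both cases we conclude by Theorem~\ref{t:main} and Lemma~\ref{l:smooth}. For $n=2$, use $\int_0^\infty s(e^s-1)^{-1}ds=\pi^2/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
Consider the set $\mathcal E$ of boundary points at which exactly $\rho_1,\dots,\rho_m$ vanish. It is a $C^{1,1}$ submanifold of codimension $m$. The normal vectors of $\Omega$ along $\mathcal E$ form the image of the locally Lipschitz map
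\[
\mathcal E\times[0,\infty)^m\ni(a,s)\longmapsto\xi=\sum_is_i\nabla\rho_i(a),
\]
whose domain has dimension $2n$. The image of the set where some $s_i$ vanishes is null.

Suppose that all $s_i$ are positive. Then $h$ is affine near $\xi$ on the normal space of $\mathcal E$ at $a$. Let $\eta$ be small, with component $\eta_T$ tangent to $\mathcal E$. For a small fixed $\delta>0$, choose $z\in\mathcal E$ with $z-a=\delta\eta_T+O(\delta^2|\eta_T|^2)$. Then
\[
h(\xi+\eta)-h(\xi)-\ip{a}{\eta}\geq\ip{\xi+\eta}{z-a}\geq(\delta-C\delta^2)|\eta_T|^2.
\]
So $\Ker D^2h(\xi)$ is exactly the normal space of $\mathcal E$ at $a$, whenever the Hessian exists. The same argument applies to every set of indices. This proves (B$_q$) for all $q$, and hence \eqref{e:main}.

Under the additional hypothesis, the gradients are independent over $\C$ on a non-empty open subset $\mathcal E'$ of such a stratum. By strict convexity, the above map is injective on $\mathcal E'\times(0,\infty)^m$. Its image is open by invariance of domain. Almost everywhere on this image, $D^2h$ is active and $m(\xi)=m\geq2$. So $W_q(D^2h)>0$ on a set of positive measure disjoint from $\{m(\xi)=1\}$, and Lemma~\ref{l:smooth} completes the proof.
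\end{proof}

\begin{remark}
The exponent $2n$ in (A) is the least one which guarantees a finite boundary term. Suppose that $\partial\Omega$ is smooth and positively curved away from one point, near which it is the graph of $|x|^p$, with $x\in\R^{2n-1}$ and $p\geq2$. Near this point, $R^{-1}$, the principal curvatures and the $\ell_j$ are all comparable to $|x|^{p-2}$. Hence both (A) and the convergence of \eqref{e:levi} are equivalent to $p<2n+1$. For $p=2n+1$, we have $R\in L^s$ for every $s<2n$.
\end{remark}

\end{document}
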